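\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Tr}{tr}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\ER}{\exists\mathbb R}
\newcommand{\OO}{\mathrm O(3)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\title[Separable states and the existential theory of the reals]
{Separable states, biquadratic forms\\ and the existential theory of the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

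\begin{document}

\begin{abstract}
A state on $\CC^m\otimes\CC^n$ is separable if it is a sum of matrices
$xx^*\otimes yy^*$, and its length is the least number of summands needed.
Deciding separability has been known to be NP-hard since the work of Gurvits.
Here its exact complexity is determined: the problem is complete for the
existential theory of the reals. In particular, it is not in NP unless
$\mathrm{NP}=\ER$. The same holds for the truncated moment problem of degree
four, for sums of fourth powers of linear forms, and for the nuclear norm of
real $4$-tensors.

The proofs confine decompositions to varieties cut out by bilinear
equations, like the one Klep, \v Sivic and Zalar use for cross-positive maps. Taking the
variety to be finite settles a second question. For $m,n\geq8$ there are
separable states of rank $r=(m-1)(n-1)+1$ and length $r^2$. Thus Uhlmann's
bound is attained, and the maximal length is asymptotic to $m^2n^2$. Finally,
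entangled states with small rational entries are constructed that lie doubly
exponentially close to separable ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\rho$ be a hermitian matrix acting on $\CC^m\otimes\CC^n$. It is a
\textbf{state} if it is positive semidefinite and has trace one. A
\textbf{product vector} is a nonzero vector $x\otimes y$ with $x\in\CC^m$ and
$y\in\CC^n$. We call $\rho$ \textbf{separable} if
\begin{equation}\label{eq:sep}
 \rho=\sum_{\nu=1}^{\ell}z_\nu z_\nu^*
 \qquad\text{for some product vectors }z_1,\ldots,z_\ell.
\end{equation}
The least possible $\ell$ is the \textbf{length} of $\rho$, and
$\ell(m,n)$ denotes the largest length of a separable state on
$\CC^m\otimes\CC^n$. A state that is not separable is \textbf{entangled}
\cite{Wer89}. The \textbf{partial transpose} is the linear map
$A\otimes B\mapsto A\otimes B^T$, and a state is \textbf{PPT} if its partial
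transpose is positive semidefinite.

The separability problem asks whether a given state with rational entries has
a decomposition \eqref{eq:sep}. Gurvits \cite{Gur03} proved that it is NP-hard,
even if an exponentially small error is allowed, and Gharibian \cite{Gha10}
extended this to an inverse polynomial error. There are complete hierarchies of
entanglement tests \cite{DPS04,FBR26}, but no single semidefinite program
describes the separable states beyond the smallest dimensions \cite{Faw21}; see
\cite{GHR26} for recent lower bounds on approximate descriptions. The approximate
problem has short certificates, namely rounded decompositions, so it is in NP.
For the exact problem the known upper bound is the class $\ER$ of problems that
reduce to solving polynomial systems over the reals. Both formulations are
discussed in the survey \cite{Ioa07}. To our knowledge the complexity of the
exact problem, and in particular its membership in NP, has remained open.

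A related question is how many terms \eqref{eq:sep} may need. Carath\'eodory's
theorem gives $\ell(m,n)\leq m^2n^2$ \cite{Hor97}. More precisely, a separable
state of rank $r$ has length at most $r^2$ \cite{Uhl98}. These bounds are far
from sharp for two qubits, where $\ell(2,2)=4$ \cite{Woo98}. DiVincenzo, Terhal
and Thapliyal \cite{DTT00} found separable states whose length exceeds their
rank. Counting parameters yields $\ell(m,n)\geq m^2n^2/(2m+2n-3)$
\cite{Loc00,CD13}, which is about $n^3/4$ for $m=n$, and explicit states of
length $10$ on $\CC^3\otimes\CC^3$ are given in \cite{HK14}. The results of
di Dio and Kummer \cite{dDK21} on real moment problems, combined with
Proposition \ref{prop:sym} below, give about $n^4/24$.

This paper answers both questions. Our approach resembles the treatment of
cross-positive maps by Klep, \v Sivic and Zalar \cite{KSZ24}. They identify
these maps with the biquadratic forms that are nonnegative on the variety
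$\{y^Tx=0\}$, and then work with the geometry of that variety, with integrals
over orthonormal frames, and with finite linear sections as in \cite{BSV16}. Our
setting is dual to theirs and allows many bilinear equations in place
of one. A state that annihilates the squares of the equations can be decomposed
only along their zero set. Each of our results comes from a choice of this
zero set.

\subsection{Main results and readers' guide}
Section \ref{sec:prelim} recalls the class $\ER$ and sets up the correspondence
between separable matrices and biquadratic forms.

The main result is Theorem \ref{thm:main} in Section \ref{sec:complete}:
\emph{the separability problem is $\ER$-complete, already for real PPT states.}
The theorem also covers the truncated moment problem of degree four and the
tensor nuclear norm; for NP-hardness results on these see \cite{BP05,FL18}.
It is easy to build a variety whose real points encode the solutions of a
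polynomial system. The difficulty is that the reduction must also write down the
moments of a measure on this variety without knowing any of its points. We
construct a variety carrying a measure whose moments up to degree four do not
depend on the solution it encodes.

Section \ref{sec:length} is devoted to lengths. By Corollary \ref{cor:length},
for all $m,n\geq8$ the bound $r^2$ is attained with $r=(m-1)(n-1)+1$. Hence
\[
 \big((m-1)(n-1)+1\big)^2\leq\ell(m,n)\leq m^2n^2 .
\]

Section \ref{sec:examples} contains a randomized construction of such states
and two unconditional consequences of the reduction. Entangled states on
$\CC^n\otimes\CC^n$ whose entries have $O(\log n)$ bits can be within
$2^{-2^{c\sqrt n}}$ of a separable state (Proposition \ref{prop:close}).
Moreover, a rational separable state can force any prescribed real algebraic
number to appear in all of its decompositions (Proposition \ref{prop:field}).

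\section{Preliminaries}\label{sec:prelim}

\subsection{The existential theory of the reals}
A decision problem belongs to $\ER$ if it has a polynomial time many-one
reduction to the real solvability of finite systems of polynomial equations and
inequalities with integer coefficients. One has
$\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$, the second inclusion being due
to Canny \cite{Can88}. Background and many complete problems can be found in
\cite{SCM24}. We need one of them, known as ETR-INV.

\begin{theorem}[\cite{AAM22}]\label{thm:AAM}
It is $\ER$-complete to decide whether a finite system of equations of the forms
$a=1$, $a+b=c$ and $ab=1$ has a solution with all unknowns in $[\frac12,2]$.
\end{theorem}

An \textbf{arithmetic system} is a finite system of equations of the forms
\[
 a=1,\qquad a+b=c,\qquad ab=c,
\]
where the unknowns $a,b,c$ need not be distinct. It is \textbf{tame} if it either
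has no real solution, or has one with all unknowns in $[-2,2]$.

\begin{corollary}\label{cor:tame}
Real solvability of tame arithmetic systems is $\ER$-hard.
\end{corollary}

\begin{proof}
Take a system as in Theorem \ref{thm:AAM}. Add unknowns $\iota,h,t$ with
$\iota=1$, $h+h=\iota$, $\iota+\iota=t$, and replace each equation $ab=1$ by
$ab=\iota$. For each original unknown $a$ add four unknowns $b_1,b_2,c_1,c_2$ with
\[
 b_1b_1=c_1,\qquad h+c_1=a,\qquad b_2b_2=c_2,\qquad a+c_2=t.
\]
These equations can be solved over $\RR$ exactly when $\frac12\leq a\leq2$, and
then all new unknowns lie in $[-2,2]$.
\end{proof}

\subsection{Separable matrices and biquadratic forms}
A hermitian matrix $W$ on $\CC^m\otimes\CC^n$ defines the hermitian biquadratic
form $p_W(x,y)=(x\otimes y)^*W(x\otimes y)$. For a subspace
$E\subseteq\CC^m\otimes\CC^n$ let
\[
 V(E):=\{(x,y)\mid x\otimes y\in E\}.
\]
This is the common zero set of the bilinear forms $w^*(x\otimes y)$ with
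$w\perp E$.

\begin{proposition}\label{prop:range}
Let $\rho$ be hermitian with range contained in $E$. The following are
equivalent:
\begin{enumerate}[\rm(i)]
\item $\rho$ is separable;
\item $\Tr(W\rho)\geq0$ for every hermitian $W$ with $p_W\geq0$ on $V(E)$.
\end{enumerate}
Moreover, in every decomposition \eqref{eq:sep} all vectors $z_\nu$ lie in $E$.
\end{proposition}

\begin{proof}
For $w\perp E$ we have $0=w^*\rho w=\sum_\nu|w^*z_\nu|^2$. This proves the last
assertion, which is the range criterion of \cite{Hor97}, and hence
(i)$\Rightarrow$(ii). The convex cone generated by the matrices $zz^*$, with
$z\in E$ a unit product vector, is closed, since its generators form a compact
set of matrices of trace one. So (ii)$\Rightarrow$(i) follows from the separation
theorem.
\end{proof}

The setting of \cite{KSZ24} is the real case with a single bilinear equation.
A linear map $A$ on the real symmetric $n\times n$ matrices is
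\textbf{cross-positive} if $\Tr(A(U)V)\geq0$ for all positive semidefinite $U,V$
with $\Tr(UV)=0$. The assignment $A\mapsto p_A(x,y)=y^TA(xx^T)y$ is a linear
bijection onto the real biquadratic forms, and by \cite[Section 2.2]{KSZ24},
\begin{equation}\label{eq:cross}
 A\text{ is cross-positive}\iff p_A(x,y)\geq0\text{ whenever }y^Tx=0.
\end{equation}

We now specialize Proposition \ref{prop:range} to the equations
$x_iy_j=x_jy_i$. Let $L$ be a linear functional on the space
$\RR[\xi]_{\leq4}$ of polynomials of degree at most four in
$\xi_1,\ldots,\xi_N$. Put $\xi_0:=1$ and $n:=N+1$, and define
\[
 T_L:=\big(L(\xi_i\xi_j\xi_k\xi_l)\big)_{i,j,k,l=0}^N\in(\RR^n)^{\otimes4}.
\]
Let $\rho_L$ be the matrix on $\CC^n\otimes\CC^n$ having the entry
$L(\xi_i\xi_j\xi_k\xi_l)$ in row $(i,j)$ and column $(k,l)$. It is real,
symmetric, and equal to its partial transpose. We say that $L$ has a
\textbf{representing measure} if it is integration against a probability measure
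on $\RR^N$. The \textbf{nuclear norm} $\|T\|_*$ of a real $4$-tensor is the minimum
of $\sum_\nu\|a_\nu\|\|b_\nu\|\|c_\nu\|\|d_\nu\|$ over all real decompositions
$T=\sum_\nu a_\nu\otimes b_\nu\otimes c_\nu\otimes d_\nu$.

The next proposition is essentially known, cf.~\cite{CCQS19}.

\begin{proposition}\label{prop:sym}
The following are equivalent, and they hold if $L$ has a representing measure:
\begin{enumerate}[\rm(i)]
\item $\rho_L$ is separable;
\item $T_L=\sum_\nu p_\nu^{\otimes4}$ for finitely many $p_\nu\in\RR^n$;
\item $\|T_L\|_*\leq\Tr\rho_L$.
\end{enumerate}
If $L(1)>0$, then every decomposition \eqref{eq:sep} of $\rho_L$ has a summand
that is a positive multiple of $pp^T\otimes pp^T$, where $p=(1,\eta)$ and
$\eta\in\RR^N$ is a common zero of all $q\in\RR[\xi]_{\leq2}$ with $L(q^2)=0$.
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii) Let $\rho_L=\sum_\nu x_\nu x_\nu^*\otimes y_\nu y_\nu^*$ with
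nonzero summands. The range of $\rho_L$ consists of symmetric tensors, so $y_\nu$
is parallel to $x_\nu$ by Proposition \ref{prop:range}. Taking the partial
transpose fixes $\rho_L$ and replaces $y_\nu$ by $\overline{y_\nu}$. Hence
$\overline{y_\nu}$ is parallel to $x_\nu$ as well. Therefore $x_\nu$ and $y_\nu$
are multiples of one real vector, and the $\nu$-th summand equals
$p_\nu p_\nu^T\otimes p_\nu p_\nu^T$ for some $p_\nu\in\RR^n$.

(ii)$\Rightarrow$(iii) We have $\|T_L\|_*\leq\sum_\nu\|p_\nu\|^4=\Tr\rho_L$.

(iii)$\Rightarrow$(i) For a decomposition attaining the nuclear norm,
\[
 \sum_\nu\|a_\nu\|\|b_\nu\|\|c_\nu\|\|d_\nu\|\leq\Tr\rho_L
 =\sum_\nu(a_\nu^Tc_\nu)(b_\nu^Td_\nu).
\]
By the equality case of the Cauchy--Schwarz inequality, each summand of $T_L$ is a
nonnegative multiple of $a_\nu\otimes b_\nu\otimes a_\nu\otimes b_\nu$. So
$\rho_L$ is separable.

If $L$ has a representing measure, then $\rho_L$ is an integral of separable
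matrices. These form a closed convex cone, whence (i). For the last assertion,
take the vectors $p_\nu$ from the first paragraph and let $q^h$ be the
homogenization of $q$ to degree two. Then $L(q^2)=\sum_\nu q^h(p_\nu)^2$ and
$L(1)=\sum_\nu p_{\nu,0}^4$. Any summand with $p_{\nu,0}\neq0$ has the required
form.
\end{proof}

\section{Completeness for the existential theory of the reals}\label{sec:complete}

In this section we prove our main result. All inputs are rational, and the
dimension is part of the input.

\begin{theorem}\label{thm:main}
Each of the following problems is $\ER$-complete.
\begin{enumerate}[\rm(1)]
\item Is a given state on $\CC^n\otimes\CC^n$ separable?
\item Does a given linear functional on $\RR[\xi]_{\leq4}$ have a representing
measure?
\item Is a given real quartic form a sum of fourth powers of real linear forms?
\item Is the nuclear norm of a given real $4$-tensor at most a given number?
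\item Is a given linear functional nonnegative on all cross-positive maps?
\end{enumerate}
Problem {\rm(1)} remains $\ER$-complete for real PPT states.
\end{theorem}

The proof has three steps. We first express an arithmetic system by prescribing
some of the inner products between vectors in $\RR^3$. Next we replace each vector
by many copies, each written in its own orthonormal frame. Finally we integrate
over the frames, which erases the inner products that were not prescribed.

\subsection{Partial Gram matrices}
A \textbf{partial Gram matrix} $C$ consists of a finite set $K$ of
\textbf{labels}, a nonempty set $P$ of two-element subsets of $K$, and rational
numbers $c_{ij}=c_{ji}$ for the \textbf{specified} pairs $(i,j)$, that is, those
with $i=j$ or $\{i,j\}\in P$. We require $c_{ii}\geq0$ and
$c_{ij}^2\leq c_{ii}c_{jj}$. A \textbf{realization} of $C$ is a family
$v=(v_i)_{i\in K}$ in $\RR^3$ with $v_i^Tv_j=c_{ij}$ for all specified pairs.

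The following lemma is a version of the classical von Staudt constructions. A
similar encoding is used in \cite{HSZ13}.

\begin{lemma}\label{lem:staudt}
From an arithmetic system $\Sigma$ one can compute in polynomial time a partial
Gram matrix $C(\Sigma)$ with entries in $\{0,\pm1,2,\frac45\}$ such that:
\begin{enumerate}[\rm(a)]
\item if $\Sigma$ has a solution in $[-2,2]$, then $C(\Sigma)$ has a realization;
\item if $v$ is a realization of $C(\Sigma)$, then $\Sigma$ has a real solution
whose coordinates are quotients of inner products of the $v_i$.
\end{enumerate}
Both $|K|$ and $|P|$ are of the same order as the total number of unknowns and
equations of $\Sigma$.
\end{lemma}

\begin{proof}
We use the same symbol for a label and for its vector. Start with five labels, and
prescribe all their inner products to be those of
\[
 e_1,\quad e_2,\quad e_3,\quad f=(1,-1,0),\quad f'=(1,0,1).
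\]
After an orthogonal transformation, any realization assigns exactly these vectors
to them. All further labels are required to have norm one. To impose the
condition $\det(X,Y,Z)=0$ on three labels, we add a new label orthogonal to all
three.

For each unknown $a$ introduce labels $X_a,Y_a,Z_a,R_a$ subject to
\begin{gather*}
 X_a\perp e_2,\qquad Y_a\perp e_1,\qquad Z_a\perp e_3,\qquad
 R_a^Te_3=R_a^TX_a=\tfrac45,\\
 \det(X_a,Y_a,f)=\det(f',Y_a,Z_a)=0.
\end{gather*}
A vector $R_a$ exists if and only if the angle between $X_a$ and $e_3$ is at most
$2\arccos\frac45$, that is, $X_a^Te_3\geq\frac7{25}$. So the number
$\alpha=X_a^Te_1/X_a^Te_3$ is well defined, and the two determinants vanish
exactly when
\begin{equation}\label{eq:XYZ}
 X_a\parallel(\alpha,0,1),\qquad Y_a\parallel(0,\alpha,1),\qquad
 Z_a\parallel(1,-\alpha,0).
\end{equation}
Every $\alpha\in[-2,2]$ can occur, because $1/\sqrt5>\frac7{25}$. We call $\alpha$
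the value of $a$.

Let $\alpha,\beta,\gamma$ be the values of $a,b,c$. The determinants below are
computed from \eqref{eq:XYZ}, up to nonzero factors.
\begin{itemize}
\item For an equation $a=1$ impose $\det(X_a,f',e_2)=0$. This determinant is
$1-\alpha$.
\item For an equation $ab=c$ impose $\det(X_a,Y_c,Z_b)=0$. This determinant is
$\alpha\beta-\gamma$.
\item For an equation $a+b=c$ add a label $D$ and impose
\begin{equation}\label{eq:add}
 \det(X_a,e_2,D)=\det(e_1,Y_b,D)=\det(X_c,f,D)=0.
\end{equation}
The first two conditions say that $D\parallel(\alpha,\beta,1)$. The third
determinant is then $\alpha+\beta-\gamma$.
\end{itemize}
This proves (a) and (b). Each unknown and each equation contributes a bounded,
nonzero number of labels and specified pairs.
\end{proof}

\subsection{A variety of frames}
Fix a partial Gram matrix $C$. For a finite set $J$, let $S(J)$ be the tree formed
by paths $\Lambda_j$ ($j\in J$), each with three edges, which share one endpoint
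$o$ and are otherwise disjoint. Denote the other endpoint of $\Lambda_j$ by
$\tau_j$. Let $G$ be the Cartesian product of the graphs $S(K)$ and $S(P)$. Its
vertices, called \textbf{sites}, are the pairs $s=(s_1,s_2)$. Two sites are
adjacent if they agree in one coordinate and are adjacent in the other. The
\textbf{wire} of a label $i\in K$ is the set of sites
\[
 W_i:=\big(\{\tau_i\}\times S(P)\big)\ \cup\
 \bigcup_{e\in P,\ i\in e}\big(\Lambda_i\times\{\tau_e\}\big).
\]

\begin{lemma}\label{lem:wires}
Each wire induces a connected subgraph of $G$. If $(i,j)$ is specified, then $W_i$
and $W_j$ meet. Otherwise their distance in $G$ is at least three.
\end{lemma}

\begin{proof}
Each path $\Lambda_i\times\{\tau_e\}$ meets the tree $\{\tau_i\}\times S(P)$, so
$W_i$ is connected. If $e=\{i,j\}\in P$, then $(o,\tau_e)\in W_i\cap W_j$.

Suppose $(i,j)$ is not specified, and let $s\in W_i$, $t\in W_j$. Then
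$s_1\in\Lambda_i$ and $t_1\in\Lambda_j$. If $s_1=\tau_i$ or $t_1=\tau_j$, the first
coordinates are at distance at least three. Otherwise $s_2=\tau_e$ and
$t_2=\tau_{e'}$ with $i\in e$ and $j\in e'$. Since $\{i,j\}\notin P$ we have
$e\neq e'$, so the second coordinates are at distance six.
\end{proof}

Orient the edges of $G$ arbitrarily. For an oriented edge $(s,t)$ let $H_{st}$ be a
$3\times3$ matrix of indeterminates, and put $H_{ts}:=H_{st}^T$. For $i\in K$ and
$s\in W_i$ let $u_{i,s}$ be a column of three indeterminates. We write
$\xi=(\xi_1,\ldots,\xi_N)$ for the list of all these indeterminates. Let
$V_C\subseteq\RR^N$ be the variety defined by
\begin{align}
 H_{st}H_{ts}&=I_3 &&\text{for adjacent sites }s,t,\label{eq:orth}\\
 H_{st}H_{ts'}&=H_{st'}H_{t's'} &&\text{for every $4$-cycle }s,t,s',t',
 \label{eq:flat}\\
 u_{i,s}&=H_{st}u_{i,t} &&\text{for adjacent }s,t\in W_i,\label{eq:transport}\\
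 u_{i,s}^Tu_{j,s}&=c_{ij} &&\text{for }s\in W_i\cap W_j.\label{eq:gram}
\end{align}
The case $i=j$ is included in \eqref{eq:gram}. Let $\mathcal Q$ be the set of
entries of the differences of the two sides of these equations. It consists of
polynomials of degree at most two.

Given any family $v=(v_i)_{i\in K}$ in $\RR^3$ and a matrix $g_s\in\OO$ for each
site $s$, define $\xi(g,v)\in\RR^N$ by
\begin{equation}\label{eq:gauge}
 H_{st}=g_sg_t^T,\qquad u_{i,s}=g_sv_i.
\end{equation}
This point always satisfies \eqref{eq:orth}--\eqref{eq:transport}. It satisfies
\eqref{eq:gram} for a specified pair $(i,j)$ if and only if $v_i^Tv_j=c_{ij}$.

\begin{lemma}\label{lem:points}
Every point of $V_C$ equals $\xi(g,v)$ for some $g$ and some realization $v$ of
$C$. The coordinates of $v$ can be chosen in the field generated by the
coordinates of the point.
\end{lemma}

\begin{proof}
The matrices $H_{st}$ are orthogonal by \eqref{eq:orth}. The subgraphs
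$S(K)\times\{o\}$ and $\{s_1\}\times S(P)$, for $s_1\in S(K)$, together form a
spanning tree of $G$. Put $g_{(o,o)}=I_3$, and define the other $g_s$ by requiring
$g_s=H_{st}g_t$ along the edges of this tree.

We show that $H_{st}=g_sg_t^T$ on the remaining edges too. Such an edge has the
form $s=(s_1,r)$, $t=(t_1,r)$ with $r\neq o$. Let $r'$ be the neighbor of $r$ that
is closer to $o$, and consider the $4$-cycle
\[
 (s_1,r),\quad(t_1,r),\quad(t_1,r'),\quad(s_1,r').
\]
By induction on the distance from $r$ to $o$, the formula holds on the other three
edges of this cycle. By \eqref{eq:flat} it holds on the fourth.

Now \eqref{eq:transport} reads $g_s^Tu_{i,s}=g_t^Tu_{i,t}$. Since $W_i$ is
connected, the vector $v_i:=g_s^Tu_{i,s}$ does not depend on $s\in W_i$. By Lemma
\ref{lem:wires} and \eqref{eq:gram}, $v$ is a realization. Its coordinates are
polynomials with integer coefficients in the coordinates of the point.
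\end{proof}

\subsection{Integration over frames}
We write $\mathrm dg$ for the product of the normalized Haar measures on $\OO$, one
for each site. Masking data by independent random group elements is familiar from
cryptography \cite{Kil88}, and \eqref{eq:gauge} is a gauge transformation in the
sense of lattice gauge theory. The next lemma is the key to the reduction.

\begin{lemma}\label{lem:moments}
For every monomial $\mu$ of degree at most four in $\xi$ there is a polynomial
$F_\mu$ with rational coefficients such that
\begin{equation}\label{eq:F}
 \int\mu\big(\xi(g,v)\big)\,\mathrm dg=F_\mu\big((v_i^Tv_j)_{i,j}\big)
 \qquad\text{for all }v\in(\RR^3)^K.
\end{equation}
It involves only specified pairs $(i,j)$ of labels that occur in $\mu$. Up to
renaming of their variables, the $F_\mu$ belong to a finite list independent of
$C$, and $F_\mu$ can be found from $\mu$ in polynomial time.
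\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph whose vertices are the sites occurring in $\mu$, and whose
edges are the pairs $\{s,t\}$ for which an entry of $H_{st}$ divides $\mu$. Factor
$\mu$ according to the connected components of $\Gamma$. Different factors depend
on disjoint sets of matrices $g_s$, so the integral is the product of the
integrals of the factors. Hence we may assume that $\Gamma$ is connected.

We use the first fundamental theorem for the orthogonal group \cite{Wey39} in its
two usual forms: the invariant tensors are spanned by tensor products of copies of
the identity matrix with permuted indices, and the invariant polynomials in
several vectors are polynomials in their inner products. The integral of
$g^{\otimes k}$ over $\OO$ is the orthogonal projection onto the invariant tensors.
By the first form, it is a rational matrix. Thus the left hand side of
\eqref{eq:F} is a polynomial with rational coefficients in the vectors $v_i$ whose
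labels occur in $\mu$.

Let $Q\in\OO$. Replacing every $g_s$ by $g_sQ$ preserves $\mathrm dg$, fixes each
$g_sg_t^T$, and turns $g_sv_i$ into $g_s(Qv_i)$. So our polynomial is
$\OO$-invariant. By the second form it is a polynomial $F_\mu$ in the inner
products of these $v_i$. The coefficients of $F_\mu$ solve a rational linear system,
so they can be chosen rational.

Suppose two different labels $i,j$ occur in $\mu$. Since $\deg\mu\leq4$, the
connected graph $\Gamma$ then has at most two edges. It meets both $W_i$ and $W_j$.
By Lemma \ref{lem:wires}, the pair $(i,j)$ is specified.

Finally, up to renaming sites and labels there are only finitely many monomials of
degree at most four. We fix $F_\mu$ for each of them once and for all, and look it up
in this table.
\end{proof}

Lemma \ref{lem:moments} allows us to define a linear functional $L_C$ on
$\RR[\xi]_{\leq4}$ by
\[
 L_C(\mu):=F_\mu\big((c_{ij})_{i,j}\big),
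\]
whether or not $C$ has a realization. It is rational, it satisfies $L_C(1)=1$, and
it can be computed from $C$ in polynomial time. We abbreviate
$\rho_C:=\rho_{L_C}$.

\begin{proposition}\label{prop:reduction}
For a partial Gram matrix $C$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $C$ has a realization;
\item $L_C$ has a representing measure;
\item $\rho_C$ is separable.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii) If $v$ is a realization, then by \eqref{eq:F} the pushforward
of $\mathrm dg$ under $g\mapsto\xi(g,v)$ represents $L_C$.

(ii)$\Rightarrow$(iii) This is part of Proposition \ref{prop:sym}.

(iii)$\Rightarrow$(i) We first prove the following, without assuming (i).

\smallskip
\noindent\textbf{Claim.} $L_C(q^2)=0$ for every $q\in\mathcal Q$.

\smallskip
\noindent\textit{Proof of Claim.}
At most two labels occur in $q$, and if there are two, they form a specified pair.
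Since $c_{ii}\geq0$ and $c_{ij}^2\leq c_{ii}c_{jj}$, we can choose vectors for these
labels having the prescribed inner products. Extend them arbitrarily to a family
$v$. For each monomial $\mu$ of $q^2$, the polynomial $F_\mu$ involves only these
labels. Hence $L_C(q^2)=\int q(\xi(g,v))^2\,\mathrm dg$. The integrand vanishes
identically by the remark following \eqref{eq:gauge}.\hfill$\Box$

\smallskip
If $\rho_C$ is separable, then Proposition \ref{prop:sym} and the Claim give a
common real zero of $\mathcal Q$, that is, a point of $V_C$. Now apply Lemma
\ref{lem:points}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We start with membership in $\ER$. In (1), (3) and (4), Carath\'eodory's theorem
bounds the number of summands needed by a polynomial in the dimension. In (2), a
representing measure can be replaced by one with at most $\binom{N+4}4$ atoms
\cite{BT06}. For (5), regard the functional as a functional on biquadratic forms.
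The evaluations at orthogonal pairs of unit vectors form a compact set, and all
take the value $1$ at $\|x\|^2\|y\|^2$, so they generate a closed cone. By
\eqref{eq:cross} and the separation theorem, (5) asks for membership in this cone,
and Carath\'eodory's theorem applies again. Each problem is thus expressed by a
polynomial system of polynomial size.

For hardness, let $\Sigma$ be a tame arithmetic system, and put $C=C(\Sigma)$ and
$L=L_C$. By Lemma \ref{lem:staudt} and Proposition \ref{prop:reduction},
\[
 \Sigma\text{ is solvable}\iff L\text{ has a representing measure}
 \iff\rho_C\text{ is separable}.
\]
By Corollary \ref{cor:tame}, problem (2) is $\ER$-hard. By Proposition
\ref{prop:sym} so are (3) and (4), where for (3) we identify the symmetric tensor
$T_L$ with a quartic form.

For (1), test in polynomial time whether $\rho_C$ is positive semidefinite. If it
is, output $\rho_C/\Tr\rho_C$, which is a real PPT state. If it is not, then
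$\Sigma$ is unsolvable, and we output a fixed entangled PPT state with real rational
entries, such as the Tiles state of \cite{BDM99}.

For (5), write $\hat\xi=(1,\xi_1,\ldots,\xi_N)$ and $n=N+1$. On biquadratic forms in
$x,y\in\RR^{2n}$ define
\[
 \Lambda(p):=L\big(p((\hat\xi,0),(0,\hat\xi))\big).
\]
The two arguments of $p$ are orthogonal. So if $L$ has a representing measure, then
$\Lambda(p_A)\geq0$ for every cross-positive $A$. Conversely, if this inequality
holds for all such $A$, then $\Lambda$ is a sum of point evaluations, as seen above.
The entries of $\rho_C$ are the numbers $\Lambda(x_ix_ky_{n+j}y_{n+l})$ with
$0\leq i,j,k,l\leq N$, so $\rho_C$ is separable.
\end{proof}

\begin{remark}\label{rem:finite}
By Lemmas \ref{lem:staudt} and \ref{lem:moments}, the entries of $\rho_{C(\Sigma)}$
lie in a finite set of rational numbers that does not depend on $\Sigma$. So
Theorem \ref{thm:main} remains true if numerators and denominators are written in
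unary.
\end{remark}

\section{Carath\'eodory type length estimates}\label{sec:length}

In this section we choose $E$ so that it contains only finitely many product vectors
up to scaling. By Proposition \ref{prop:range}, the separable matrices with range
in $E$ then form a polyhedral cone. Finite zero sets have been used in this way to
bound lengths and Carath\'eodory numbers from below in \cite{HK14,RS18,dDK21}. We
take a generic linear section of complementary dimension, as in the first step of
the algorithm in \cite[Section 5]{KSZ24}, and show that the resulting cone has the
largest possible dimension.

For an $r$-dimensional subspace $E\subseteq\CC^D$ let $\mathcal H(E)$ be the real
vector space of hermitian matrices with range in $E$. It has dimension $r^2$.

\begin{theorem}\label{thm:span}
Let $X\subseteq\PP^{D-1}$ be an irreducible complex variety of dimension $d\geq1$
and degree $\delta$ that lies in no hyperplane. Put $r=D-d$, and assume that
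$r\geq2$ and
\begin{equation}\label{eq:degree}
 \delta\geq r^2+r-1.
\end{equation}
Then for almost every $r$-dimensional subspace $E\subseteq\CC^D$, the set
$X\cap\PP(E)$ consists of $\delta$ points $[z_1],\ldots,[z_\delta]$, and the matrices
$z_iz_i^*$ span $\mathcal H(E)$.
\end{theorem}

Let $U$ be the Zariski open subset of the Grassmannian consisting of those $E$ for
which $\PP(E)$ meets $X$ transversally in $\delta$ smooth points, any $r$ of which
span $E$. Let $\widetilde U$ be the set of pairs consisting of some $E\in U$ and an
ordering of these points. It is a covering space of $U$, and hence a complex
manifold.

\begin{lemma}\label{lem:uniform}
The manifold $\widetilde U$ is nonempty and connected.
\end{lemma}

\begin{proof}
A general linear subspace $\PP^r\subseteq\PP^{D-1}$ meets $X$ in an irreducible curve
of degree $\delta$ that spans this subspace \cite[Proposition 18.10]{Har92}. We apply
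two results of \cite[Chapter III, \S1]{ACGH85} to this curve. By the general
position theorem, a general hyperplane of $\PP^r$ meets it in $\delta$ points, any
$r$ of which are linearly independent. So $U\neq\emptyset$. Moreover, the monodromy
group of these points, as the hyperplane varies, is the full symmetric group. Thus
all orderings over one point of $U$ lie in the same component of $\widetilde U$.
Since $U$ is connected, so is $\widetilde U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}]
For $\omega=(E,[z_1],\ldots,[z_\delta])$ and $\omega'=(E',[w_1],\ldots,[w_\delta])$
in $\widetilde U$, let $R(\omega,\omega')$ be the dimension of the complex span of
$z_1w_1^*,\ldots,z_\delta w_\delta^*$. Clearly $R(\omega,\omega')\leq r^2$.

\smallskip
\noindent\textbf{Claim.} $R(\omega,\omega')=r^2$ for some $\omega,\omega'$.

\smallskip
\noindent\textit{Proof of Claim.}
Let $k$ be the maximal value of $R$, attained at $(\omega,\omega')$, and suppose
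$k\leq r^2-1$. After renumbering, $z_1w_1^*,\ldots,z_kw_k^*$ form a basis of the
span $\mathcal S$. Let $i,j>k$. Interchanging $w_i$ and $w_j$ gives a point of
$\widetilde U$ and leaves the basis unchanged. By maximality of $k$ we get
$z_iw_j^*\in\mathcal S$. By \eqref{eq:degree} we have $\delta-k\geq r$, so the $z_i$
with $i>k$ span $E$, and the $w_j$ with $j>k$ span $E'$. Hence
$\dim\mathcal S=r^2$, a contradiction.\hfill$\Box$

\smallskip
Hermitian matrices are independent over $\RR$ exactly when they are independent over
$\CC$. So it remains to show that $R(\omega,\omega)=r^2$ for almost all $\omega$.
The set where this fails is a closed real analytic subset of the connected manifold
$\widetilde U$. Therefore it has measure zero or is all of $\widetilde U$. Assume the
latter.

On a coordinate ball $B\subseteq\widetilde U$ choose holomorphic representatives
$z_i(\omega)$. Consider an $r^2\times r^2$ minor of the matrix with columns
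$z_i(\omega)\otimes\overline{z_i(\omega')}$. It is holomorphic in $\omega$,
antiholomorphic in $\omega'$, and zero for $\omega=\omega'$. All its Taylor
coefficients at a point of the diagonal must then vanish, so it is zero on
$B\times B$. Thus the closed real analytic subset $\{R<r^2\}$ of
$\widetilde U\times\widetilde U$ has an interior point. By Lemma \ref{lem:uniform}
it is all of $\widetilde U\times\widetilde U$, contradicting the Claim.
\end{proof}

\begin{corollary}\label{cor:length}
Let $m,n\geq2$ and $r=(m-1)(n-1)+1$. If $\binom{m+n-2}{m-1}\geq r^2+r-1$, then there
is a separable state on $\CC^m\otimes\CC^n$ of rank $r$ and length $r^2$. This is the
case for all $m,n\geq8$. In particular,
\[
 \lim_{m,n\to\infty}\frac{\ell(m,n)}{m^2n^2}=1.
\]
\end{corollary}

\begin{proof}
The Segre variety of product vectors has dimension $m+n-2$ and degree
$\delta=\binom{m+n-2}{m-1}$, and $mn-(m+n-2)=r$. Choose $E$ as in Theorem
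\ref{thm:span}. The cone generated by the $z_iz_i^*$ has nonempty interior in
$\mathcal H(E)$. So it contains a state $\rho$ outside the finitely many proper
subspaces spanned by fewer than $r^2$ of these matrices. By Proposition
\ref{prop:range}, every decomposition of $\rho$ uses only multiples of the $z_i$.
Hence $\rho$ has length at least $r^2$. Its length is also at most the square of its
rank, and its rank is at most $r$. So the rank is $r$ and the length is $r^2$.

For $m=n=8$ we have $\delta=3432$ and $r^2+r=2550$. Let $m,n\geq8$. Replacing $n$ by
$n+1$ multiplies $\delta$ by $1+\frac{m-1}n\geq1+\frac7n$, and multiplies $r^2+r$ by
at most $(\frac n{n-1})^2\leq1+\frac7n$. By symmetry and induction,
$\delta\geq r^2+r$ for all $m,n\geq8$.
\end{proof}

\begin{remark}
\begin{enumerate}[\rm(1)]
\item These states still need $r^2$ terms if we allow summands $A\otimes B$ with
$A,B$ positive semidefinite of any rank. Indeed, the range of such a summand lies in
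$E$. As $E$ contains only finitely many product vectors up to scaling, $A$ and $B$
have rank one.
\item The same proof applies to several parties. For $k$ qubits, the variety of
product vectors has dimension $k$ and degree $k!$, and $k!\geq4^k$ for $k\geq9$. So
for $k\geq9$ there are fully separable $k$-qubit states of length $(2^k-k)^2$, while
the upper bound is $4^k$.
\end{enumerate}
\end{remark}

\section{Algorithms and examples}\label{sec:examples}

\subsection{States of maximal length for their rank}
The proof of Corollary \ref{cor:length} shows that random choices suffice.

\begin{algorithm}\label{algo}
Let $m,n\geq8$, $r=(m-1)(n-1)+1$ and $\delta=\binom{m+n-2}{m-1}$.
\begin{enumerate}[label={\rm Step \arabic*},leftmargin=5em]
\item Choose $m+n-2$ bilinear forms on $\CC^m\times\CC^n$ with independent complex
Gaussian coefficients.
\item Find their $\delta$ common zeros in $\PP^{m-1}\times\PP^{n-1}$, and represent
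them by unit product vectors $z_1,\ldots,z_\delta$.
\item Choose a probability vector $(\lambda_1,\ldots,\lambda_\delta)$ uniformly at
random, and return $\rho=\sum_i\lambda_iz_iz_i^*$.
\end{enumerate}
\end{algorithm}

By Theorem \ref{thm:span}, the linear map $\lambda\mapsto\sum_i\lambda_iz_iz_i^*$ is
almost surely onto $\mathcal H(E)$, where $E$ is the subspace defined in Step 1. The
preimage of a proper subspace then meets the probability simplex in a null set. So
with probability one the output has rank $r$ and length $r^2$. For $m=n=8$ it has
rank $50$ and length $2500$, whereas counting parameters only gives
$\ell(8,8)\geq142$.

\subsection{Barely entangled states}
The next example shows that polynomially many bits of precision cannot distinguish
entangled rational states from separable ones.

\begin{proposition}\label{prop:close}
There is a constant $c>0$ with the following property. For infinitely many $n$ there
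is an entangled PPT state on $\CC^n\otimes\CC^n$ whose entries are fractions with a
common denominator of size $O(n^2)$, and whose trace norm distance from the set of
separable states is at most $2^{-2^{c\sqrt n}}$.
\end{proposition}

\begin{proof}
Consider the arithmetic system $\Sigma_k$ given by
\[
 \iota=1,\qquad a_0+a_0=\iota,\qquad a_{i-1}a_{i-1}=a_i\quad(1\leq i\leq k),\qquad
 a_k+a_k=a_k.
\]
All equations but the last force $a_k=\varepsilon:=2^{-2^k}$. So $\Sigma_k$ has no
real solution, and $\rho:=\rho_{C(\Sigma_k)}$ is not separable. Since $|K|$ and $|P|$
are of order $k$, the dimension $n$ is of order $k^2$.

Give the unknowns the values $\iota=1$ and $a_i=2^{-2^i}$, and choose vectors as in
the proof of Lemma \ref{lem:staudt}. Only the third condition in \eqref{eq:add} for
the last equation fails. There $X_c\parallel(\varepsilon,0,1)$ and
$D\parallel(\varepsilon,\varepsilon,1)$. For the label that should be orthogonal to
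$X_c$, $f$ and $D$ we take $(1,1,0)/\sqrt2$. The resulting family $v$ satisfies
$|v_i^Tv_j-c_{ij}|\leq2\varepsilon$ for all specified pairs.

Let $\widetilde L(p)=\int p(\xi(g,v))\,\mathrm dg$. The matrix
$\widetilde\rho=\rho_{\widetilde L}$ is separable by Proposition \ref{prop:sym}. By
Lemma \ref{lem:moments} its entries differ from those of $\rho$ by $O(\varepsilon)$.
Thus $\|\rho-\widetilde\rho\|_1=O(n^4\varepsilon)$ in the trace norm.

It remains to see that $\rho$ is positive semidefinite. By Remark \ref{rem:finite}
there are absolute constants $M,M'\geq1$ such that $M\rho$ has integer entries of
modulus at most $M'$. The eigenvalues of $M\rho$ have modulus at most $M'n^2$, and
the product of the nonzero ones is a nonzero integer. So each nonzero eigenvalue has
modulus at least
\[
 (M'n^2)^{-n^2}=2^{-O(k^4\log k)}.
\]
On the other hand, a negative eigenvalue has modulus $O(n^4\varepsilon)$, because
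$\widetilde\rho$ is positive semidefinite. For large $k$ there is therefore no
negative eigenvalue.

Both $\rho$ and $\widetilde\rho$ have a diagonal entry equal to $1$, so their traces
are at least $1$. Dividing each by its trace at most doubles the distance. The state
$M\rho/\Tr(M\rho)$ has all the required properties.
\end{proof}

\subsection{Rational states with irrational decompositions}

\begin{proposition}\label{prop:field}
For every real algebraic number $\alpha$ there is a separable state with rational
entries such that, in each of its decompositions \eqref{eq:sep}, the entries of some
summand $z_\nu z_\nu^*$ generate a field containing $\alpha$.
\end{proposition}

\begin{proof}
After an invertible affine substitution over $\QQ$, we may assume that $\alpha$ is the
only root in $[-1,1]$ of a polynomial $\varphi$ with integer coefficients. Let $M$ be
the sum of the moduli of these coefficients. We write the conditions $a^2+b^2=1$ and
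$\varphi(a)/M=0$ as an arithmetic system $\Sigma$. The constants $j/M$ with
$|j|\leq M$ are defined by additions, and $\varphi(a)/M$ is evaluated by Horner's
rule. The system has a solution with all unknowns in $[-1,1]$, and $a=\alpha$ in
every real solution.

Put $C=C(\Sigma)$. By Lemma \ref{lem:staudt} and Proposition \ref{prop:reduction},
$\rho_C/\Tr\rho_C$ is a separable state. Take any decomposition of it. By Proposition
\ref{prop:sym} and the Claim in the proof of Proposition \ref{prop:reduction}, the
field generated by the entries of some summand contains the coordinates of a point of
$V_C$. By Lemmas \ref{lem:points} and \ref{lem:staudt}(b) it contains the coordinates
of a real solution of $\Sigma$, and hence $\alpha$.
\end{proof}

\begin{thebibliography}{ACGH85}

\bibitem[AAM22]{AAM22} M. Abrahamsen, A. Adamaszek, T. Miltzow,
\emph{The art gallery problem is $\exists\mathbb R$-complete}, J. ACM 69 (2022).

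\bibitem[ACGH85]{ACGH85} E. Arbarello, M. Cornalba, P. A. Griffiths, J. Harris,
\emph{Geometry of Algebraic Curves, Vol.~I}, Springer, 1985.

\bibitem[BT06]{BT06} C. Bayer, J. Teichmann,
\emph{The proof of Tchakaloff's theorem}, Proc. Amer. Math. Soc. 134 (2006),
3035--3040.

\bibitem[BDM+99]{BDM99} C. H. Bennett, D. P. DiVincenzo, T. Mor, P. W. Shor,
J. A. Smolin, B. M. Terhal, \emph{Unextendible product bases and bound entanglement},
Phys. Rev. Lett. 82 (1999), 5385--5388.

\bibitem[BP05]{BP05} D. Bertsimas, I. Popescu,
\emph{Optimal inequalities in probability theory: a convex optimization approach},
SIAM J. Optim. 15 (2005), 780--804.

\bibitem[BSV16]{BSV16} G. Blekherman, G. G. Smith, M. Velasco,
\emph{Sums of squares and varieties of minimal degree}, J. Amer. Math. Soc. 29 (2016),
893--913.

\bibitem[Can88]{Can88} J. Canny,
\emph{Some algebraic and geometric computations in PSPACE}, Proc. 20th STOC (1988),
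460--467.

\bibitem[CCQS19]{CCQS19} L. Chen, D. Chu, L. Qian, Y. Shen,
\emph{Separability of completely symmetric states in a multipartite system},
Phys. Rev. A 99 (2019).

\bibitem[C\DJ13]{CD13} L. Chen, D. \v Z. \DJ okovi\'c,
\emph{Dimensions, lengths, and separability in finite-dimensional quantum systems},
J. Math. Phys. 54 (2013), 022201.

\bibitem[dDK21]{dDK21} P. J. di Dio, M. Kummer,
\emph{The multidimensional truncated moment problem: Carath\'eodory numbers from
Hilbert functions}, Math. Ann. 380 (2021), 267--291.

\bibitem[DTT00]{DTT00} D. P. DiVincenzo, B. M. Terhal, A. V. Thapliyal,
\emph{Optimal decompositions of barely separable states}, J. Modern Opt. 47 (2000),
377--385.

\bibitem[DPS04]{DPS04} A. C. Doherty, P. A. Parrilo, F. M. Spedalieri,
\emph{Complete family of separability criteria}, Phys. Rev. A 69 (2004), 022308.

\bibitem[Faw21]{Faw21} H. Fawzi,
\emph{The set of separable states has no finite semidefinite representation except in
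dimension $3\times2$}, Comm. Math. Phys. 386 (2021), 1319--1335.

\bibitem[FBR+26]{FBR26} T. C. Fraser, V. Blakaj, R. Rubboli, F. Huber, M. Fanizza,
\emph{Complete entanglement detection using polynomial invariants}, arXiv:2606.16712.

\bibitem[FL18]{FL18} S. Friedland, L.-H. Lim,
\emph{Nuclear norm of higher-order tensors}, Math. Comp. 87 (2018), 1255--1281.

\bibitem[Gha10]{Gha10} S. Gharibian,
\emph{Strong NP-hardness of the quantum separability problem}, Quantum Inf. Comput. 10
(2010), 343--360.

\bibitem[GHR26]{GHR26} S. Gharibian, C. Hecht, D. Rudolph,
\emph{Semidefinite extension complexity of the separable set, with applications to
approximate disentanglers}, arXiv:2609.09033.

\bibitem[Gur03]{Gur03} L. Gurvits,
\emph{Classical deterministic complexity of Edmonds' problem and quantum
entanglement}, Proc. 35th STOC (2003), 10--19.

\bibitem[HK14]{HK14} K.-C. Ha, S.-H. Kye,
\emph{Separable states with unique decompositions}, Comm. Math. Phys. 328 (2014),
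131--153.

\bibitem[Har92]{Har92} J. Harris, \emph{Algebraic Geometry: A First Course},
Springer, 1992.

\bibitem[HSZ13]{HSZ13} C. Herrmann, J. Sokoli, M. Ziegler,
\emph{Satisfiability of cross product terms is complete for real nondeterministic
polytime Blum--Shub--Smale machines}, Electron. Proc. Theor. Comput. Sci. 128 (2013).

\bibitem[Hor97]{Hor97} P. Horodecki,
\emph{Separability criterion and inseparable mixed states with positive partial
transposition}, Phys. Lett. A 232 (1997), 333--339.

\bibitem[Ioa07]{Ioa07} L. M. Ioannou,
\emph{Computational complexity of the quantum separability problem}, Quantum Inf.
Comput. 7 (2007), 335--370.

\bibitem[Kil88]{Kil88} J. Kilian,
\emph{Founding cryptography on oblivious transfer}, Proc. 20th STOC (1988), 20--31.

\bibitem[K\v SZ24]{KSZ24} I. Klep, K. \v Sivic, A. Zalar,
\emph{Cross-positive linear maps, positive polynomials and sums of squares},
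arXiv:2401.17425.

\bibitem[Loc00]{Loc00} R. Lockhart,
\emph{Optimal ensemble length of mixed separable states}, J. Math. Phys. 41 (2000),
6766--6771.

\bibitem[RS18]{RS18} C. Riener, M. Schweighofer,
\emph{Optimization approaches to quadrature: new characterizations of Gaussian
quadrature on the line and quadrature with few nodes on plane algebraic curves, on the
plane and in higher dimensions}, J. Complexity 45 (2018), 22--54.

\bibitem[SCM24]{SCM24} M. Schaefer, J. Cardinal, T. Miltzow,
\emph{The existential theory of the reals as a complexity class: a compendium},
arXiv:2407.18006.

\bibitem[Uhl98]{Uhl98} A. Uhlmann,
\emph{Entropy and optimal decompositions of states relative to a maximal commutative
subalgebra}, Open Syst. Inf. Dyn. 5 (1998), 209--228.

\bibitem[Wer89]{Wer89} R. F. Werner,
\emph{Quantum states with Einstein--Podolsky--Rosen correlations admitting a
hidden-variable model}, Phys. Rev. A 40 (1989), 4277--4281.

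\bibitem[Wey39]{Wey39} H. Weyl, \emph{The Classical Groups}, Princeton University
Press, 1939.

\bibitem[Woo98]{Woo98} W. K. Wootters,
\emph{Entanglement of formation of an arbitrary state of two qubits}, Phys. Rev. Lett.
80 (1998), 2245--2248.

\end{thebibliography}

\end{document}
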